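\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Not}[thm]{Notation}
\newtheorem{Con}[thm]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\MC}{Mc}
\let\phi\varphi

\title{Centralisers of roots of Dehn twists as fixed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andrew and Martino that a linearly growing element of $\Out(F_n)$ has a centraliser of type VF, which is virtually an extension of a finite index subgroup of a product of equivariant McCool groups by a free abelian group. The proof takes fixed points in the exact sequence associated to a Dehn twist. It also shows that the whole product is attained, and gives the rank of the kernel.
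\end{abstract}
\maketitle

\section{Introduction}

An element $g$ of a group commutes with its powers, so it acts by conjugation on the centraliser $C(g^k)$. This action has finite order, and its fixed subgroup is $C(g)$. We use this observation to study the linearly growing elements of $\Out(F_n)$, the outer automorphism group of a free group of rank $n$. Each such element has a power which is a Dehn twist.

Recall that a group is of type F if it has a finite classifying space, and of type VF if some finite index subgroup is of type F. Culler and Vogtmann \cite{CV} proved that $\Out(F_n)$ is of type VF, and the work of Krsti\'c and Vogtmann \cite{KV} gives the same for centralisers of finite order elements. Centralisers of Dehn twists were described by Cohen and Lustig \cite{CL}, and shown to be of type VF by Rodenhausen and Wade \cite{RW}. Roots of Dehn twists were studied by Krsti\'c, Lustig and Vogtmann \cite{KLV} in connection with the conjugacy problem.

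The centraliser of a root can have infinite index in that of the twist, so it does not simply inherit finiteness properties. Andrew and Martino \cite{AM} proved that it is nevertheless of type VF, and determined its structure up to finite index, by constructing automorphisms of the mapping torus. Recently Andrew, Guerch, Horbez and Wade \cite{AGHW} established type VF for all centralisers in $\Out(F_n)$. Their much more general argument also goes through the mapping torus, for which they build a new canonical splitting. Our aim is to show that in the linear case the mapping torus can be replaced by a few lines of algebra.

\subsection*{Results}

\begin{Con}
Maps act on the left, as in \cite{RW}. We write $[\phi]$ for the outer class of an automorphism $\phi$, and $C(\Phi)$ for the centraliser of $\Phi$ in $\Out(F_n)$. If $\sigma$ is an automorphism of a group $E$, then $E^\sigma$ is its fixed subgroup.
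\end{Con}

\begin{restatable}{thm}{centralisers}
\label{mainthm}
Suppose that $\Phi\in\Out(F_n)$ has linear growth. Then some finite index subgroup $C_0(\Phi)$ of $C(\Phi)$ is a central extension
\[
1\longrightarrow \Z^m\longrightarrow C_0(\Phi)\longrightarrow \prod_{u\in U}\MC_u\longrightarrow 1,
\]
where $U$ is finite and each $\MC_u$ is an equivariant McCool group of type VF. The product of the $\MC_u$ and the centraliser $C(\Phi)$ are of type VF as well.
\end{restatable}

Here $\Phi$ acts on the graph underlying an efficient Dehn twist which represents one of its powers. The set $U$ indexes the orbits of vertices, and $m$ is the number of orbits of unoriented edges. For equivariant McCool groups, see Definition~\ref{def:mccool}.

This contains the main theorem of \cite{AM}, and sharpens it slightly: there the quotient is only shown to have finite index in $\prod_u \MC_u$.

\subsection*{Proof Strategy}

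Let $\Delta=\Phi^k$ be a Dehn twist. A finite index subgroup of $C(\Delta)$ maps onto a product $Q$ of ordinary McCool groups, and the kernel is a free abelian group $K$ of twists (Proposition~\ref{prop:twist}). Conjugation by $\Phi$ gives a finite order automorphism $\sigma$ of this extension. It permutes the factors of $Q$, so $Q^\sigma$ is a product of equivariant McCool groups (Proposition~\ref{prop:quotient}).

The difficulty is to lift elements of $Q^\sigma$ to outer automorphisms which commute with $\Phi$. We choose an arbitrary lift and correct it by a twist. This is possible because $\Delta$ singles out a positive direction of twisting along every edge, so that $\sigma$ permutes a basis of $K$, with no changes of sign (Proposition~\ref{prop:basis}). The following lemma then applies.

\begin{restatable}{lem}{lifting}
\label{lem:lifting}
Let $1\to K\to E\to Q\to 1$ be exact, and let $\sigma$ be an automorphism of $E$ with $\sigma^k=1$ for some $k\geq 1$. Suppose that $K$ is free abelian, with a finite basis which $\sigma$ permutes in $m$ orbits. Then $K^\sigma\cong\Z^m$, and the sequence
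\[
1\longrightarrow K^\sigma\longrightarrow E^\sigma\longrightarrow Q^\sigma\longrightarrow 1
\]
is exact.
\end{restatable}

The lemma is a standard piece of group cohomology: the obstruction to lifting a fixed point lies in $H^1(\Z/k\Z;K)$ (see \cite[Chapter I, \S5]{Serre}), and this group vanishes for a permutation lattice. We include a direct proof. Our contribution is the observation that it applies here. It replaces the splitting of the mapping torus in \cite{AM}, the analysis of its vertex and edge groups, and the assembly of its fibre preserving automorphisms.

The results about $\Out(F_n)$ that we quote are Theorems~\ref{thm:power}, \ref{thm:efficient} and~\ref{thm:BFH}. All three are also inputs to \cite{AM}, and we use nothing that is proved in that paper.

\section{An Illustrative Example}

We carry out the correction in a special case of the example in \cite[Section 2]{AM}. Write
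\[
F(a,b,x,y)=\langle a,x\rangle *_{\langle a\rangle}\langle a,b\rangle *_{\langle b\rangle}\langle b,y\rangle ,
\]
and let $\theta_1\colon x\mapsto axa^{-1}$ and $\theta_2\colon y\mapsto byb^{-1}$ be the twists along the two edges. (Generators which are not mentioned are fixed.) The automorphism
\[
\phi\colon\quad a\mapsto b,\quad b\mapsto a,\quad x\mapsto y,\quad y\mapsto axa^{-1}
\]
satisfies $\phi^2=\theta_1\theta_2$, and conjugation by $\phi$ exchanges $\theta_1$ and $\theta_2$.

Now consider $\chi\colon x\mapsto ax,\ y\mapsto yb$, which commutes with $\phi^2$. The outer automorphisms it induces on $\langle a,x\rangle$ and $\langle b,y\rangle$ correspond under $\phi$. However, $[\chi]$ does not commute with $[\phi]$, since
\[
\phi\chi\phi^{-1}=\chi\,\theta_1^{-1}\theta_2 .
\]
The exponents in the error $\theta_1^{-1}\theta_2$ sum to zero, as they must if conjugating twice by $\phi$ is to return $\chi$. This is what allows the error to be cancelled. Indeed $\chi\theta_2\colon x\mapsto ax,\ y\mapsto by$ commutes with $\phi$, and induces the same outer automorphisms of the vertex groups as $\chi$.

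\section{Preliminaries}

\subsection*{Graphs of groups and their automorphisms}

We follow \cite[Section 2]{RW}. A graph of groups $\GG$ has a finite connected underlying graph $\Gamma$, in which an edge $e$ has reverse $\overline e$ and terminal vertex $\tau(e)$. It carries groups $G_v$ and $G_e=G_{\overline e}$, and injections $\alpha_e\colon G_e\to G_{\tau(e)}$. The \emph{path group} is generated by the vertex groups and the edges, with relations $\overline e=e^{-1}$ and $e\,\alpha_e(g)\,e^{-1}=\alpha_{\overline e}(g)$. The words which follow loops at a base vertex form the subgroup $\pi_1(\GG)$.

An \emph{automorphism} $H$ of $\GG$ is given by an automorphism $H_\Gamma$ of $\Gamma$, written $v\mapsto Hv$ and $e\mapsto He$, isomorphisms $H_v\colon G_v\to G_{Hv}$ and $H_e=H_{\overline e}\colon G_e\to G_{He}$, and elements $\delta_e\in G_{\tau(He)}$ such that
\begin{equation}
\label{eq:compatible}
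H_{\tau(e)}(\alpha_e(g))=\delta_e\,\alpha_{He}(H_e(g))\,\delta_e^{-1}\qquad\text{for all } g\in G_e .
\end{equation}
These automorphisms form a group $\Aut(\GG)$, in which $(HH')_v=H_{H'v}H'_v$. It acts on the path group by
\[
H_*(g)=H_v(g)\quad\text{for } g\in G_v,\qquad H_*(e)=\delta_{\overline e}\,(He)\,\delta_e^{-1}.
\]
After a change of base vertex, $H_*$ determines an outer automorphism $\widehat H$ of $\pi_1(\GG)$, and $H\mapsto\widehat H$ is a homomorphism.

\subsection*{Dehn twists and linear growth}

A family of \emph{twistors} is a choice $y=(y_e)$ of central elements $y_e\in G_e$ with $y_{\overline e}=y_e^{-1}$. It defines a \emph{Dehn twist} $D_y\in\Aut(\GG)$, which is the identity on $\Gamma$ and on all vertex and edge groups, and has $\delta_e=\alpha_e(y_e)^{-1}$ and $\delta_{\overline e}=1$ for each $e$ in a fixed orientation of $\Gamma$. Thus
\[
(D_y)_*(e)=e\,\alpha_e(y_e)\qquad\text{for every edge } e,
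\]
and $y\mapsto\widehat D_y$ is a homomorphism. We denote its image by $K$.

An element of $\Out(F_n)$ has \emph{linear growth} if, under iteration, the length of every conjugacy class grows at most linearly, and the length of some conjugacy class does grow linearly. \emph{Efficient} Dehn twists are the normal form introduced in \cite[Definition 6.2]{CL}. Of these two notions we need only the next two theorems; a discussion of the first can be found in \cite[Section 2.4]{AMfbc}.

\begin{thm}[{\cite{KLV}, \cite[Section 8]{CL}}]
\label{thm:power}
If $\Phi\in\Out(F_n)$ has linear growth, then there are an integer $k\geq1$, an identification $F_n=\pi_1(\GG)$ and an efficient Dehn twist $D_z$ of $\GG$ such that $\Phi^k=\widehat D_z$.
\end{thm}

\begin{thm}[Cohen--Lustig, Bass--Jiang]
\label{thm:efficient}
Let $D_z$ be an efficient Dehn twist of $\GG$, where $\pi_1(\GG)=F_n$ and $n\geq 2$.
\begin{enumerate}[(i)]
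\item The vertex groups are free of finite rank at least two, the edge groups are infinite cyclic, and every $z_e$ is non-trivial.
\item The homomorphism $y\mapsto\widehat D_y$ is injective.
\item The centraliser $C(\widehat D_z)$ is the set of classes $\widehat H$ for which $H\in\Aut(\GG)$ \emph{preserves twistors}, meaning that $H_e(z_e)=z_{He}$ for all $e$.
\item For $H\in\Aut(\GG)$, the map $H_\Gamma$ depends only on $\widehat H$. The formula $\mu(\widehat H)=([H_v])_v$ defines a homomorphism from $\{\widehat H : H_\Gamma=1\}$ to $\prod_v\Out(G_v)$, whose kernel is $K$.
\end{enumerate}
\end{thm}

Parts (i), (ii) and (iii) come from Propositions 6.4, 5.4 and 7.1 of \cite{CL} respectively, together with the definition of efficiency. Part (iv) comes from \cite[Theorems 6.4 and 8.1]{BJ}, and is stated in this form in \cite[Propositions 2.3 and 2.4, Theorem 2.11]{RW}.

\subsection*{Lifting fixed points}

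We now prove the lemma from the introduction.

\lifting*

\begin{proof}
An element of $K$ is fixed exactly when its coordinates are constant on each orbit, so $K^\sigma\cong\Z^m$. It remains to show that every $q\in Q^\sigma$ has a fixed lift.

Take any lift $p\in E$. Then $\sigma(p)=pc$ for some $c\in K$, and iterating gives
\[
p=\sigma^k(p)=p\,c\,\sigma(c)\cdots\sigma^{k-1}(c).
\]
Let $B$ be the subgroup $\{d\,\sigma(d)^{-1}: d\in K\}$ of $K$. Each $\sigma^i(c)$ is congruent to $c$ modulo $B$, so $c^k\in B$. But $K/B$ is obtained from $K$ by identifying each basis element with its image under $\sigma$, so it is free abelian. Hence $c\in B$, say $c=d\,\sigma(d)^{-1}$. Now $\sigma(pd)=pc\,\sigma(d)=pd$, so $pd$ is a fixed lift of $q$.
\end{proof}

\subsection*{Equivariant McCool groups}

\begin{defn}
\label{def:mccool}
Let $\mathcal C$ be a finite family of subgroups of a group $G$. The \emph{McCool group} $\MC(G;\mathcal C)$ is the group of outer automorphisms of $G$ which have, for each $A\in\mathcal C$, a representative fixing $A$ pointwise. For $\Psi\in\Out(G)$, the \emph{equivariant McCool group} $\MC(G;\mathcal C;\Psi)$ is the subgroup of elements of $\MC(G;\mathcal C)$ commuting with $\Psi$.
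\end{defn}

\begin{thm}[{Bestvina--Feighn--Handel \cite[Theorem 1.2]{BFH}}]
\label{thm:BFH}
Let $G$ be a free group of finite rank, $\mathcal C$ a finite family of finitely generated subgroups, and $\Psi\in\Out(G)$ an element of finite order. The group of outer automorphisms which commute with $\Psi$ and preserve the conjugacy class of each member of $\mathcal C$ is of type VF.
\end{thm}

Suppose that the members of $\mathcal C$ are cyclic. Then this group preserves the conjugacy class of a generator of each of them up to inversion, and so contains $\MC(G;\mathcal C;\Psi)$ with finite index. Hence $\MC(G;\mathcal C;\Psi)$ is also of type VF.

\section{Proof of the theorem}

\subsection*{Notation and the centraliser of the twist}

\begin{Not}
\label{notation}
Fix $\Phi\in\Out(F_n)$ of linear growth, and let $\Delta=\Phi^k=\widehat D_z$ be as in Theorem~\ref{thm:power}. Note that $\Phi\in C(\Phi)\leq C(\Delta)$.
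\begin{itemize}
\item Using Theorem~\ref{thm:efficient}(iii), write $\Phi=\widehat R$, where $R\in\Aut(\GG)$ preserves twistors.
\item By parts (iii) and (iv) of the same theorem, $C(\Delta)$ acts on the finite graph $\Gamma$. Let $C_0(\Delta)$ be the kernel of this action, and put $C_0(\Phi)=C(\Phi)\cap C_0(\Delta)$, a finite index subgroup of $C(\Phi)$.
\item Let $\sigma$ be the automorphism $\Psi\mapsto\Phi\Psi\Phi^{-1}$ of $C_0(\Delta)$. Since $\Delta$ is central in $C(\Delta)$, we have $\sigma^k=1$. By definition, $C_0(\Delta)^\sigma=C_0(\Phi)$.
\item For each vertex $v$, put $\mathcal C_v=\{\alpha_e(G_e):\tau(e)=v\}$ and $Q_v=\MC(G_v;\mathcal C_v)$. Let $Q=\prod_v Q_v$.
\end{itemize}
\end{Not}

The first proposition is due to Rodenhausen and Wade \cite[Lemma 3.6 and Theorem 3.8]{RW}, and we recall their short argument.

\begin{prop}
\label{prop:twist}
The sequence $1\to K\to C_0(\Delta)\xrightarrow{\ \mu\ } Q\to1$ is exact.
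\end{prop}

\begin{proof}
Each $z_e$ is a non-trivial element of an infinite cyclic group. So an automorphism $H$ with $H_\Gamma=1$ preserves twistors if and only if every $H_e$ is the identity, and $C_0(\Delta)$ consists of the classes of these automorphisms. In particular it contains $K=\ker\mu$. When $H_\Gamma$ and the $H_e$ are the identity, condition \eqref{eq:compatible} says that $H_{\tau(e)}$ agrees on $\alpha_e(G_e)$ with conjugation by $\delta_e$. Given automorphisms $H_v\in\Aut(G_v)$, such elements $\delta_e$ exist precisely when $[H_v]\in Q_v$ for all $v$. Hence the image is $Q$.
\end{proof}

\subsection*{The action of the root}

We describe $\sigma$ first on the kernel and then on the quotient.

\begin{prop}
\label{prop:basis}
The group $K$ is free abelian, with a basis $(\Theta_\varepsilon)$ indexed by the unoriented edges $\varepsilon$ of $\Gamma$, such that
\[
\widehat H\,\Theta_\varepsilon\,\widehat H^{-1}=\Theta_{H\varepsilon}
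\]
whenever $H$ preserves twistors. In particular, $K$ is central in $C_0(\Delta)$ and $\sigma$ permutes this basis.
\end{prop}

\begin{proof}
Let $a_e$ be the generator of $G_e$ of which $z_e$ is a \emph{positive} power. Then $a_{\overline e}=a_e^{-1}$, and $H_e(a_e)=a_{He}$ whenever $H$ preserves twistors. For $\varepsilon=\{e,\overline e\}$, let $\Theta_\varepsilon$ be the class of the Dehn twist with twistors $a_e$ at $e$ and $a_{\overline e}$ at $\overline e$, and trivial twistors elsewhere. By Theorem~\ref{thm:efficient}(i) and (ii), these elements form a basis of $K$.

Given any family of twistors $y$, define $y'$ by $y'_{He}=H_e(y_e)$. By \eqref{eq:compatible}, for every edge $e$ we have
\[
H_*(D_y)_*(e)=H_*\bigl(e\,\alpha_e(y_e)\bigr)=\delta_{\overline e}\,(He)\,\alpha_{He}(y'_{He})\,\delta_e^{-1}=(D_{y'})_*H_*(e).
\]
Both composites restrict to $H_v$ on $G_v$, so they are equal, and $\widehat H\widehat D_y\widehat H^{-1}=\widehat D_{y'}$. If $H$ preserves twistors and $y$ is the family defining $\Theta_\varepsilon$, then $y'$ is the family defining $\Theta_{H\varepsilon}$.
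\end{proof}

\begin{rem}
Edges inverted by $R$ need no special treatment, since $\Theta_\varepsilon$ does not depend on an orientation of $\varepsilon$. The absence of signs is essential: the conclusion of Lemma~\ref{lem:lifting} fails for $E=\Z$, $K=2\Z$ and $\sigma=-1$.
\end{rem}

Let $U$ contain one vertex from each orbit of $R$ on the vertices of $\Gamma$. For $u\in U$, let $t(u)$ be the length of its orbit, and put
\[
\Phi_u=[(R^{t(u)})_u]\in\Out(G_u),\qquad \MC_u=\MC(G_u;\mathcal C_u;\Phi_u).
\]

\begin{prop}
\label{prop:quotient}
Each $\Phi_u$ has finite order, and projection to the factors indexed by $U$ is an isomorphism $Q^\sigma\to\prod_{u\in U}\MC_u$.
\end{prop}

\begin{proof}
The automorphism $R^k$ represents $\Delta\in K$. By Theorem~\ref{thm:efficient}(iv), it acts trivially on $\Gamma$ and its vertex maps are inner. So $t(u)$ divides $k$, and $\Phi_u^{k/t(u)}=[(R^k)_u]=1$.

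Let $r_v\colon\Out(G_v)\to\Out(G_{Rv})$ be the isomorphism induced by $R_v$. If $H_\Gamma=1$, then $(RHR^{-1})_{Rv}=R_vH_vR_v^{-1}$. Hence $\sigma$ acts on $X=(X_v)\in Q$ by
\[
\sigma(X)_{Rv}=r_v(X_v).
\]
In particular $r_v(Q_v)=Q_{Rv}$, and $X$ is fixed if and only if $X_{Rv}=r_v(X_v)$ for all $v$. Consider these equations for $v=u,Ru,\dots,R^{t(u)-1}u$. All but the last of them determine the remaining coordinates on this orbit from an arbitrary $X_u\in Q_u$. The last then reads $X_u=\Phi_uX_u\Phi_u^{-1}$, which says that $X_u\in\MC_u$.
\end{proof}

The main theorem now follows.

\centralisers*

\begin{proof}
Let $C_0(\Phi)$ and $\sigma$ be as in Notation~\ref{notation}. By Proposition~\ref{prop:basis}, we may apply Lemma~\ref{lem:lifting} to the central extension of Proposition~\ref{prop:twist}. This gives a central extension
\[
1\longrightarrow\Z^m\longrightarrow C_0(\Phi)\longrightarrow Q^\sigma\longrightarrow1,
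\]
where $m$ is the number of $R$-orbits of unoriented edges of $\Gamma$. Proposition~\ref{prop:quotient} identifies $Q^\sigma$ with $\prod_{u\in U}\MC_u$.

Each $\Phi_u$ has finite order and the members of $\mathcal C_u$ are cyclic, so each $\MC_u$ is of type VF by Theorem~\ref{thm:BFH} and the comment after it. Their product therefore has a finite index subgroup $P$ of type F. The preimage of $P$ in $C_0(\Phi)$ has finite index in $C(\Phi)$ and is an extension of $P$ by $\Z^m$. It is of type F, since this property is closed under extensions \cite[Theorem 7.1.10]{Geoghegan}.
\end{proof}

\end{document}
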